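\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{parameters}{Parameter Relation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\zqz}{\mathbb{Z}/q\mathbb{Z}}
\newcommand{\lpn}{\textsf{LPN}}
\newcommand{\lwe}{\textsf{LWE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\fail}{\mathsf{FAIL}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\supp}{\mathsf{support}}
\newcommand{\rs}{\mathsf{randomsupport}}
\newcommand{\hzero}{\mathsf{H}_0}
\newcommand{\hone}{\mathsf{H}_1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
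\newcommand{\Ts}{\mathcal{T}_{\mathsf{sample}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Bijective Proof of the Dense-to-Sparse Reduction\\ for Noisy Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bangachev, Bresler, Tiegel and Vaikuntanathan: noisy linear equations over $\zqz$ with uniform coefficients in dimension $k\log n/\poly(\log k,\log q,\log\log n)$ reduce in polynomial time to noisy linear equations with random $k$-sparse coefficients in dimension $n$. The reduction keeps a $1-o(1)$ fraction of the samples, preserves the noise, and applies to decision, search and strong refutation.

The original proof combines a preimage sampler, a dynamic program that counts preimages, a pointwise mixing bound for a random walk, a rejection step, and a separate transformation for non-binary coefficients. We replace all five by one bijection and one use of the binomial theorem. The hypotheses on the parameters become slightly weaker.

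The original statement also allows the noise to depend on the inner product, as in learning with rounding. In an appendix we show that its error bound is false in that generality, and we prove a corrected version.
\end{abstract}

\section{Introduction}

A system of noisy linear equations is a pair $(A,y)$ with $y=As+e \bmod q$, where $A$ is a public random matrix, $s$ is a secret vector and $e$ is a noise vector. Binary equations with Bernoulli noise give \emph{learning parity with noise} (\lpn). A large modulus with discrete Gaussian noise gives \emph{learning with errors} (\lwe)~\cite{Reg05}. There are three standard tasks:
\begin{itemize}
\item[] \textbf{(Decision)} Tell such a system apart from one with uniformly random labels $y$.
\item[] \textbf{(Search)} Find $s$.
\item[] \textbf{(Refutation)} Given random labels, certify that no $s$ comes close to explaining them.
\end{itemize}
In the \emph{dense} setting the rows of $A$ are uniform. In the \emph{$k$-sparse} setting each row has $k$ non-zero entries in random positions. This paper gives a new proof of the following link between the two.

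\begin{theorem}[\cite{BBTV25}; informal, see Theorem~\ref{thm:main} and Section~\ref{sec:parameters}]\label{thm:informal}
For each of the three tasks, dense \lpn{} and \lwe{} in dimension
\[
L=\frac{k\log n}{\poly(\log q,\log k,\log\log n)}
\]
reduce in polynomial time to their $k$-sparse versions in dimension $n$. Only an $o(1)$ fraction of the samples is lost. The noise distribution is unchanged, and the refutation threshold changes by $o(1)$.
\end{theorem}

\subsection{Earlier Work}

Sparse \lpn{} has served as a hardness assumption since the work of Feige~\cite{Fei02} and Alekhnovich~\cite{Ale03}. Jain, Lin and Saha~\cite{JLS24} introduced sparse \lwe{} and, for large prime moduli, reduced to it from dense \lwe{} in dimension $k$. Theorem~\ref{thm:informal}, due to Bangachev, Bresler, Tiegel and Vaikuntanathan~\cite{BBTV25}, gains almost a factor of $\log n$ in the dense dimension and allows small moduli. Near-exponential hardness of the dense problems therefore implies hardness close to $n^{\Omega(k)}$ for the sparse ones.

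Later work includes reductions between different sparse problems~\cite{BH26} and algorithms for them~\cite{ABK26,Ban26}. We know of no proof of Theorem~\ref{thm:informal} other than the original one.

\subsection{Main Result: A Proof by One Bijection}

The difficulty in Theorem~\ref{thm:informal} is to turn a uniform dense vector into an \emph{exactly} uniform sparse one. We do this with a deterministic procedure that reads a dense vector and a random seed, and that produces each possible output from exactly one such pair. Exact uniformity is then immediate, and the success probability is a ratio of two explicit cardinalities. The whole proof is in Section~\ref{sec:proof}. Its only outside ingredient is Hoeffding's inequality.

We keep the gadget matrix of~\cite{BBTV25}, its division into words and sentences, and the passage from a decoder to the three tasks. Choosing positions first and solving for values afterwards is the method of~\cite{JLS24}. The fact that a random walk is uniform on the coordinates it has refreshed is the classical coupon collector argument from the theory of strong stationary times~\cite{AD86,LPW09}. The sum in our Lemma~\ref{lem:count} also occurs in~\cite[Section 5.1.3]{BBTV25}, as an upper bound on a probability. Our contribution is to read that sum as the size of a set of seeds, which turns the bound into the decoder itself.

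\section{Overview of the Reduction}

\subsection{The High-Level Approach: Decoding with a Gadget Matrix}

Fix a matrix $G$ with $n$ rows and $L$ columns. Suppose that we can \emph{decode} a dense row $b$ into a $k$-sparse row $a$ with $a^\top G=b^\top$. Then $\ip{b,s}=\ip{a,Gs}$, so a dense equation in $s$ is also a sparse equation in $Gs$, with the same error.

For the gadget of~\cite{BBTV25}, one cuts $b$ into $t$ blocks of length $h$ and solves the following problem in each block. Let $\mathbf 1_c$ denote the $c$-th unit vector. Given a uniform $b\in(\zqz)^h$, write
\begin{equation}\label{eq:goal}
b=x_1\mathbf 1_{c_1}+\dots+x_k\mathbf 1_{c_k}
\end{equation}
so that the $k$ \emph{words} $(c_i,x_i)\in[h]\times\zqz$ are independent and uniform. The decoder may fail occasionally. Conditioned on success, however, its output has to be exactly uniform, because the number of samples is unrestricted and a small bias would accumulate.

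\subsection{The Prior Decoder and Its Challenges}

The decoder of~\cite{BBTV25} counts the solutions of~\eqref{eq:goal} by dynamic programming, rejects $b$ with a probability determined by the count, and then samples a solution. Two-sided pointwise bounds for a random walk show that rejection is rare. Each of these ingredients has its own analysis.\footnote{As written, the sampler \cite[Algorithm 2]{BBTV25} is not exactly uniform. It draws the first word uniformly, but for $h=q=2$ and $b=0$ a first word with $x_1=0$ has $4^{k-2}+2^{k-2}$ completions, while one with $x_1=1$ has $4^{k-2}$. This can be repaired by sampling each word according to the counts of the dynamic program. Numbered references to~\cite{BBTV25} are to the arXiv version.}

\subsection{A Toy Decoder}

Draw the positions $c_1,\dots,c_k$ at random, and fail unless they cover $[h]$. In each coordinate, choose all values but the first at random, and solve~\eqref{eq:goal} for the first. This usually succeeds once $k$ is somewhat larger than $h\ln h$, and its output is uniform among the tuples that cover $[h]$. Its only defect is that it never outputs the remaining tuples.

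\subsection{Overview of Our Decoder}

We let the toy decoder aim at a subset $S\subseteq[h]$ in place of $[h]$. It then has $|S|^k$ choices for the positions and $q^{k-|S|}$ choices for the values that are not solved for. Pool these choices, over all $S$, into a single set of \emph{seeds}, and draw a seed uniformly without looking at $b$. A tuple of words determines its set of positions, its free values and its sum, so it arises from exactly one pair of an input and a seed. The seeds with $S\ne[h]$ are few, so we still rarely fail.

\subsection{Organization}

Section~\ref{sec:background} fixes the definitions, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves them. Section~\ref{sec:parameters} chooses the parameters. The proof of Theorem~\ref{thm:main} does not use the two appendices.

\section{Background on Noisy Linear Equations}\label{sec:background}

\subsection{Dense and Sparse Equations}

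Write $R=\zqz$, and let $R^\times$ be its group of units. For a distribution $\cD$ on $(R^\times)^k$, a vector $a\sim\rs(n,k,\cD)$ is drawn as follows. Take a uniformly random list $u_1,\dots,u_k$ of distinct elements of $[n]$ and an independent $\rho\sim\cD$. Set $a_{u_i}=\rho_i$ for each $i$, and set all other entries to zero.

An instance with $m$ samples is a pair $(A,y)$ in which $A$ has $m$ independent rows $a_1,\dots,a_m$. The rows are uniform on $R^L$ in the dense setting, and drawn from $\rs(n,k,\cD)$ in the sparse setting. Given a noise distribution $\chi$ on $R$, there are two models for the labels:
\begin{align*}
\hzero&:\quad y\text{ is uniform and independent of }A;\\
\hone&:\quad y=As+e,\text{ where $s$ is uniform, $e\sim\chi^{\otimes m}$, and $A,s,e$ are independent.}
\end{align*}
As usual, algorithms can draw a uniform element of $[M]$ in time $\poly(\log M)$.

\subsection{Statistical Tasks}

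\begin{definition}[Decision]
The algorithm answers $\hzero$ or $\hone$. Its \emph{success} is its advantage, that is, the probability of answering $\hone$ under $\hone$ minus the same probability under $\hzero$.
\end{definition}

\begin{definition}[Search]
The input is drawn from $\hone$. The \emph{success} of the algorithm is the probability that it outputs $s$.
\end{definition}

\begin{definition}[Strong Refutation]
Fix a weight function $\mu:R\to[0,1]$ and let
\[
\val(A,y)=\min_s\frac1m\sum_{i=1}^m\mu\big(y_i-\ip{a_i,s}\big).
\]
A refutation algorithm with \emph{threshold} $\delta$ must answer \textsf{APPROXIMATELY SATISFIABLE} with probability one on every input with $\val(A,y)\le\delta$. Its \emph{success} is the probability that it answers \textsf{STRONGLY UNSATISFIABLE} under $\hzero$.\footnote{The definition in~\cite{BBTV25} also records a high-probability lower bound $\Delta$ on $\val$ under $\hzero$. This places no requirement on the algorithm, so we omit it.}
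\end{definition}

\section{Our Contributions}\label{sec:results}

\begin{parameters}\label{par}
The positive integers $q,L,n,k,h,t$ satisfy $q,L\ge2$ and
\begin{enumerate}
\item $n=(hq)^t$ and $L=ht$;
\item $h\ln(qL^2)\le k\le\sqrt n$.
\end{enumerate}
\end{parameters}

In particular $k\ge h$. Throughout, $\cD$ is any distribution on $(R^\times)^k$ that can be sampled in time $\Ts$.

\begin{theorem}[Main Reduction]\label{thm:main}
Assume Parameter Relation~\ref{par}. Let $\chi$ be any noise distribution, and let $m,m_1$ be integers with $1\le m_1\le m(1-2/L-k^2/n)$. Suppose that an algorithm solves decision, search or refutation for $m_1$ samples with rows from $\rs(n,k,\cD)$, in time $\cT$ and with success $p$.

Then the same task for $m$ dense samples in dimension $L$ can be solved in time $\cT+\poly(n,m,\Ts)$ with success at least $p-\exp(-2m/L^2)$. For refutation, threshold $\delta$ becomes threshold $\delta m_1/m$.
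\end{theorem}

The theorem follows from a statement about a single equation.

\begin{theorem}[Decoding]\label{thm:decode}
Assume Parameter Relation~\ref{par}. There are an explicit matrix $G\in R^{n\times L}$, whose rows include all $L$ unit vectors, and an algorithm running in time $\Ts+\poly(n)$, with the following properties.
\begin{enumerate}
\item On any input $b\in R^L$, it outputs either $\fail$ or a $k$-sparse $a\in R^n$ with $a^\top G=b^\top$.
\item On a uniform input, it fails with probability at most $1/L+k^2/n$. Conditioned on not failing, its output has distribution $\rs(n,k,\cD)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the Original Statement]
Theorem 4.1 of~\cite{BBTV25} assumes $k\ge4h\log(hqL^2)$ and $k=o(\sqrt n)$, and takes $m_1=\lfloor m(1-3/L-k^2/n)\rfloor$. These choices satisfy our hypotheses, and our bounds on time and success are the same as there. The refutation threshold given there is $\delta(1-3/L-2k^2/n)$. Ours is at least as large once $m\ge n/k^2$, which covers that paper's standing assumption $m=\Omega(n)$.

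The original decoding theorem also bounds the failure probability on each fixed input. The reduction does not need this, but Appendix~\ref{app:worst} derives the same bound for our decoder.
\end{remark}

\begin{remark}[Noise That Depends on the Inner Product]
The statement in~\cite{BBTV25} allows the law of $e_i$ to depend on $\ip{a_i,s}$. The proof given there shifts the secret and leaves the errors as they are, so it applies to a fixed $\chi$, as in \lpn{} and \lwe. Appendix~\ref{app:lwr} shows that the stated bound can fail for dependent noise. It then proves Theorem~\ref{thm:informal} for such noise, with an additional $o(1)$ loss in success.
\end{remark}

\section{Full Reduction from Dense to Sparse Equations}\label{sec:proof}

\subsection{Word Decoding}

Let $W=[h]\times R$ be the set of words. For $w=(c,x)\in W$, put $V_w=x\mathbf 1_c\in R^h$. The set of seeds is
\[
\Omega=\big\{(S,c,f)\;:\;\emptyset\ne S\subseteq[h],\ \ c\in S^k,\ \ f\in R^{k-|S|}\big\}.
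\]
To draw a uniform seed, choose $\ell\in[h]$ with probability proportional to $\binom h\ell\ell^kq^{k-\ell}$, and then choose $S$ of size $\ell$, $c$ and $f$ uniformly. The $h$ weights are integers with $O(k\log(hq))$ bits, so this takes time $\poly(k,h,\log q)$.

\begin{algorithm}[H]
\caption{Word Decoding}\label{alg:word}
\textbf{Input:} Coefficients $\rho\in(R^\times)^k$, a vector $b\in R^h$, and a seed $(S,c,f)\in\Omega$.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Output $\fail$ unless $\{c_1,\dots,c_k\}=S$ and $\supp(b)\subseteq S$.
\item Call $i\in[k]$ a \emph{pivot} if $c_i\notin\{c_1,\dots,c_{i-1}\}$. Copy the entries of $f$, in order, into the values $x_i$ at the $k-|S|$ non-pivots.
\item For each $\ell\in S$, solve $\sum_{i:\,c_i=\ell}\rho_ix_i=b_\ell$ for its one unknown, the value at the pivot.
\item Output the words $w_i=(c_i,x_i)$, for $i=1,\dots,k$.
\end{enumerate}
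\end{algorithm}

Step 3 has a unique solution because each $\rho_i$ is a unit.

\begin{lemma}[Bijection]\label{lem:bijection}
Let $k\ge h$ and fix $\rho$. Every output of Algorithm~\ref{alg:word} other than $\fail$ satisfies $\sum_i\rho_iV_{w_i}=b$. Each tuple in $W^k$ is the output for exactly one pair in $R^h\times\Omega$.
\end{lemma}

\begin{proof}
The identity holds on the coordinates in $S$ by Step 3. On the other coordinates both sides vanish, by Step 1.

Now fix a tuple of words $w_i=(c_i,x_i)$. A pair that produces it must have $b=\sum_i\rho_iV_{w_i}$. Its seed must consist of the set $S=\{c_1,\dots,c_k\}$, the list $c$, and the list $f$ of values at the non-pivots. This pair passes Step 1, and Steps 2 and 3 reconstruct the given values.
\end{proof}

Define $Z=q^h|\Omega|/(hq)^k$. By Lemma~\ref{lem:bijection}, if $b$ and the seed are uniform and independent, then
\begin{equation}\label{eq:uniform}
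\text{each tuple in $W^k$ is output with probability }\ \frac1{q^h|\Omega|}=\frac1{Z\,(hq)^k}.
\end{equation}

\begin{lemma}[Number of Seeds]\label{lem:count}
If $k\ge h\ln(qL^2)$, then $1\le Z^t\le e^{1/L}$.
\end{lemma}

\begin{proof}
Group the seeds by $d=h-|S|$. Since $1-d/h\le e^{-d/h}$ and $qe^{-k/h}\le L^{-2}$,
\[
Z=\sum_{d=0}^{h-1}\binom hd q^d\Big(1-\frac dh\Big)^k\le\big(1+qe^{-k/h}\big)^h\le e^{h/L^2}.
\]
The term $d=0$ equals $1$, and $ht=L$.
\end{proof}

\subsection{Sentence Decoding}

Identify $[n]$ with the set $W^t$ of \emph{sentences}. The row of $G$ indexed by $u=(w^1,\dots,w^t)$ is the concatenation
\[
G_u=(V_{w^1},\dots,V_{w^t})\in R^L.
\]
The zero vector and all unit vectors are rows of $G$.

\begin{algorithm}[H]
\caption{Sentence Decoding}\label{alg:sentence}
\textbf{Input:} $b=(b^1,\dots,b^t)$, where each $b^j\in R^h$.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Draw $\rho\sim\cD$.
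\item For each $j\in[t]$, run Algorithm~\ref{alg:word} on $\rho$, $b^j$ and a fresh uniform seed, obtaining $w^j_1,\dots,w^j_k$. Output $\fail$ if any run fails.
\item Form the sentences $u_i=(w^1_i,\dots,w^t_i)$, for $i=1,\dots,k$.
\item Output $\fail$ if two of them coincide. Otherwise output the vector $a$ with $a_{u_i}=\rho_i$ for each $i$ and zeros elsewhere.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
The running time is as claimed because $k,h,t,q\le n$. By Lemma~\ref{lem:bijection}, the $j$-th block of $a^\top G$ is $\sum_i\rho_iV_{w^j_i}=b^j$. This proves the first part.

Now let $b$ be uniform, so that its blocks are independent and uniform. By~\eqref{eq:uniform}, for every value of $\rho$,
\begin{equation}\label{eq:sentences}
\text{Step 3 produces each tuple $(u_1,\dots,u_k)\in[n]^k$ with probability }\ Z^{-t}n^{-k}.
\end{equation}
This probability depends neither on the tuple nor on $\rho$. Conditioned on success, the $u_i$ are therefore a uniform list of distinct indices, and $\rho\sim\cD$ is independent of them. By Lemma~\ref{lem:count}, the probability of success is
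\[
Z^{-t}\prod_{i=0}^{k-1}\Big(1-\frac in\Big)\ge1-\frac1L-\frac{k^2}n.\qedhere
\]
\end{proof}

\subsection{Decision, Search, and Refutation}\label{sec:tasks}

The last step follows~\cite{BBTV25}. We use Hoeffding's inequality~\cite{Hoe63} in the following form: a $\mathsf{Binomial}(m,\sigma)$ variable is at most $m(\sigma-\epsilon)$ with probability at most $\exp(-2m\epsilon^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a dense instance $(B,y)$, decode its rows $b_i$ independently with Algorithm~\ref{alg:sentence}. Abort if fewer than $m_1$ runs succeed. Otherwise keep the first $m_1$ decoded rows $a_i$, draw a uniform $z\in R^n$, and set $y_i'=y_i+\ip{a_i,z}$. Run the sparse algorithm on the resulting instance $(A,y')$. For every $s\in R^L$ and every retained sample,
\begin{equation}\label{eq:residual}
y_i'-\ip{a_i,Gs+z}=y_i-\ip{b_i,s}.
\end{equation}

Suppose that $B$ is uniform. By Theorem~\ref{thm:decode} and Hoeffding's inequality with $\epsilon=1/L$, we abort with probability $\eta\le\exp(-2m/L^2)$. Condition on the set of successful runs, which depends only on $B$ and on the coins of the decoder. The retained rows are then independent samples from $\rs(n,k,\cD)$.

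Under $\hzero$, the labels $y'$ are uniform and independent of $A$. Under $\hone$, equation~\eqref{eq:residual} gives $y_i'=\ip{a_i,Gs+z}+e_i$, and $Gs+z$ is uniform and independent of $A$ and of the errors. So if we do not abort, each dense model is mapped exactly to the corresponding sparse model. In each of the three cases below, the success is thus at least $(1-\eta)p\ge p-\eta$.

\emph{Decision.} Return the answer of the sparse algorithm, or $\hzero$ after an abort.

\emph{Search.} Subtract $z$ from the recovered secret. This gives $Gs$, and the entries of $s$ are among the entries of $Gs$.

\emph{Refutation.} Return the answer of the sparse algorithm, or \textsf{APPROXIMATELY SATISFIABLE} after an abort. For any input and any coins that do not lead to an abort, \eqref{eq:residual} and $\mu\ge0$ give
\[
m_1\val(A,y')\le m\,\val(B,y).
\]
Hence every input with $\val(B,y)\le\delta m_1/m$ receives the answer \textsf{APPROXIMATELY SATISFIABLE} with probability one.
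\end{proof}

\section{Parameter Instantiations}\label{sec:parameters}

Every choice of parameters allowed in~\cite{BBTV25} is allowed in Theorem~\ref{thm:main}. For a concrete one, take $k,q\ge2$ and $t$ with $k\ge\ln(qk^2t^2)$, and set
\[
h=\Big\lfloor\frac k{\ln(qk^2t^2)}\Big\rfloor,\qquad L=ht,\qquad n=(hq)^t.
\]
Since $L\le kt$, we have $k\ge h\ln(qL^2)$. Since $t=\ln n/\ln(hq)\le\log_2n$,
\[
L=\Omega\bigg(\frac{k\log n}{\log(kq)\cdot\log(kq\log n)}\bigg).
\]
When $L\to\infty$ and $k=o(\sqrt n)$, we may take $m_1=(1-o(1))m$. This gives Theorem~\ref{thm:informal}.

\begin{thebibliography}{BBTV25}

\bibitem[ABK26]{ABK26} S.~Agrawal, A.~Bagchi and R.~Kumar. Spectral method attacks sparse LWE, sparse LPN and beyond. arXiv:2603.27190, 2026.

\bibitem[AD86]{AD86} D.~Aldous and P.~Diaconis. Shuffling cards and stopping times. \emph{American Mathematical Monthly} 93 (1986), 333--348.

\bibitem[Ale03]{Ale03} M.~Alekhnovich. More on average case vs approximation complexity. In \emph{FOCS}, 2003.

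\bibitem[Ban26]{Ban26} K.~Bangachev. A short note on algorithms for the noisy $k$-XOR problem. arXiv:2610.27147, 2026.

\bibitem[BBTV25]{BBTV25} K.~Bangachev, G.~Bresler, S.~Tiegel and V.~Vaikuntanathan. Near-optimal time-sparsity trade-offs for solving noisy linear equations. In \emph{STOC}, 2025. arXiv:2411.12512.

\bibitem[BH26]{BH26} G.~Bresler and A.~Harbuzova. Average-case reductions for $k$-XOR and tensor PCA. arXiv:2601.19016, 2026.

\bibitem[BPR12]{BPR12} A.~Banerjee, C.~Peikert and A.~Rosen. Pseudorandom functions and lattices. In \emph{EUROCRYPT}, 2012.

\bibitem[Fei02]{Fei02} U.~Feige. Relations between average case complexity and approximation complexity. In \emph{STOC}, 2002.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58 (1963), 13--30.

\bibitem[JLS24]{JLS24} A.~Jain, H.~Lin and S.~Saha. A systematic study of sparse LWE. In \emph{CRYPTO}, 2024. Cryptology ePrint Archive 2024/1589.

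\bibitem[LPW09]{LPW09} D.~Levin, Y.~Peres and E.~Wilmer. \emph{Markov Chains and Mixing Times}. American Mathematical Society, 2009.

\bibitem[Reg05]{Reg05} O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. In \emph{STOC}, 2005.

\end{thebibliography}

\appendix

\section{Failure Probability on a Fixed Input}\label{app:worst}

Together with Theorem~\ref{thm:decode}, the next bound gives all of~\cite[Theorem 4.2]{BBTV25}. Its extra hypothesis follows from the condition $k\ge4h\log(hqL^2)$ assumed there.

\begin{proposition}
Assume Parameter Relation~\ref{par} and $k\ge h\ln(qL^2)+2$. On every input $b$, Algorithm~\ref{alg:sentence} fails with probability at most $2/L+k^2/n$.
\end{proposition}

\begin{proof}
Fix $b$ and $\rho$. A seed has $S=[h]$ with probability $1/Z$. Given this, $c$ misses some coordinate with probability at most $he^{-k/h}\le h/L^2$, and otherwise Algorithm~\ref{alg:word} succeeds. So Step 2 of Algorithm~\ref{alg:sentence} succeeds with probability at least $Z^{-t}(1-th/L^2)\ge1-2/L$.

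Let $\Omega'$ and $Z'$ be defined like $\Omega$ and $Z$, with $k-2$ in place of $k$. Fix $i<i'$ and a block $j$, and consider the possible outputs with $w^j_i=w^j_{i'}$. The common word can be chosen in $hq$ ways. The other $k-2$ words then have a prescribed weighted sum, so Lemma~\ref{lem:bijection} leaves at most $|\Omega'|$ choices for them. Each output comes from a single seed, so such an output occurs with probability at most
\[
\frac{hq\,|\Omega'|}{|\Omega|}=\frac{Z'}{hq\,Z}\le\frac{Z'}{hq}.
\]
The $t$ seeds are independent. By Lemma~\ref{lem:count} for $k-2$, we get $u_i=u_{i'}$ with probability at most $(Z')^t/n\le e^{1/L}/n\le2/n$. A union bound over the $\binom k2$ pairs finishes the proof.
\end{proof}

\section{Noise That Depends on the Inner Product}\label{app:lwr}

Let $(\chi_v)_{v\in R}$ be a family of distributions on $R$, and suppose that under $\hone$ the error $e_i$ is drawn from $\chi_{\ip{a_i,s}}$. Learning with rounding~\cite{BPR12} is an example. Refutation does not involve the noise, so only decision and search are at issue.

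If we set $z=0$ in Section~\ref{sec:tasks}, we obtain exactly the sparse model with secret $Gs$. So Theorem~\ref{thm:main} holds as stated for any family, provided that the sparse algorithm has success at least $p$ for every fixed secret. For algorithms that work only on average over the secret, something more is needed.

\subsection{A Counterexample}

Take $q=2$, let $\chi_0$ be uniform, and let $\chi_1$ be the point mass at $0$. A label is then uniform if the inner product is $0$, and equal to $1$ otherwise. In the dense problem, $s=0$ has probability $2^{-L}$ and produces exactly the distribution $\hzero$. No algorithm has advantage above $1-2^{-L}$, whatever the number of samples.

In the sparse problem, suppose that $s$ is not a constant vector. As $0<k<n$, exchanging a coordinate where $s$ is $0$ for one where $s$ is $1$ shows that some $k$-set has odd inner product with $s$. The labels therefore equal $1$ with probability at least $\frac12+\frac12\binom nk^{-1}$. Counting the labels equal to $1$ gives advantage at least $1-2^{1-n}-o(1)$ as $m_1\to\infty$ with the other parameters fixed.

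Since $n=(2h)^t\ge2L\ge L+2$, the two advantages differ by at least $2^{-L-1}-o(1)$. For large $m$, this contradicts the bound $p-\exp(-2m/L^2)$.

\subsection{A Corrected Statement}

We randomize the sparse secret through the gadget matrix, and leave the labels untouched.

\begin{proposition}
Assume Parameter Relation~\ref{par}. Let $r\ge2$ be an integer, let $N=n^5q^{2r}$, and let $1\le m_1\le m(1-3/L-k^2/n)$. Fix any family $(\chi_v)$. Suppose that an algorithm solves decision or search for $m_1$ samples with rows from $\rs(N,k,\cD)$, in time $\cT$ and with success $p$.

Then the same task for $m$ dense samples in dimension $L+r$ can be solved in time $\cT+\poly(N,m,\Ts)$ with success at least $p-\exp(-2m/L^2)-1/n-3\cdot2^{-r}$.
\end{proposition}

\begin{proof}
\emph{The gadget.} Put $M=N/n$ and index the sparse variables by $[n]\times[M]$. Draw independent uniform vectors $z_{u,j}\in R^r$, and let $G'$ have rows $(G_u,z_{u,j})$. For $\zeta\in R^r$, the set $J(u,\zeta)=\{j:z_{u,j}=\zeta\}$ has binomial size with mean $\nu=M/q^r=n^4q^r$. By Chebyshev's inequality and a union bound, all these sizes are within $\nu/L$ of $\nu$, except with probability $nq^rL^2/\nu\le1/n$. Abort if they are not. Otherwise every $J(u,\zeta)$ is non-empty, so all unit vectors are rows of $G'$. Let $K\le(1+1/L)\nu$ be the largest of the sizes.

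\emph{The decoder.} Given $(b,b')\in R^L\times R^r$, run Steps 1--3 of Algorithm~\ref{alg:sentence} on $b$ to obtain $\rho$ and $u_1,\dots,u_k$. Draw $j_1,\dots,j_{k-1}\in[M]$ uniformly and put
\[
\zeta=\rho_k^{-1}\Big(b'-\sum_{i<k}\rho_iz_{u_i,j_i}\Big).
\]
Take each element of $J(u_k,\zeta)$ as $j_k$ with probability $1/K$, and fail with the remaining probability. Fail also if two of the pairs $(u_i,j_i)$ coincide. Otherwise output the vector $a$ with entries $\rho_i$ at these pairs and zeros elsewhere. It satisfies $a^\top G'=(b,b')^\top$.

Let the input be uniform. Given $\rho$ and the $u_i$, each tuple $(j_1,\dots,j_k)$ is compatible with exactly one $b'$. It therefore has probability $q^{-r}M^{1-k}/K=(\nu/K)M^{-k}$. By~\eqref{eq:sentences}, the decoder fails with probability at most $2/L+k^2/N$, and otherwise outputs a sample from $\rs(N,k,\cD)$.

\emph{The reduction.} Proceed as in Section~\ref{sec:tasks}, with this decoder and with the original labels. The two kinds of abort have total probability at most $1/n+\exp(-2m/L^2)$. For each fixed $G'$, conditioned on no abort, $\hzero$ is mapped exactly to $\hzero$. Inner products are preserved, so the dense model with secret $(s,s')$ is mapped exactly to the sparse model whose secret has coordinates
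\[
\ip{G_u,s}+\ip{z_{u,j},s'}.
\]
The entries of $(s,s')$ are among these coordinates. Over the initial draw of the $z_{u,j}$, the new secret is uniform on $R^N$ unless some prime factor of $q$ divides every entry of $s'$. That event has probability at most $\sum_{\ell\ge2}\ell^{-r}\le3\cdot2^{-r}$.

So under $\hone$, the probability of a correct answer falls by at most the sum of the three error terms. In the decision task we answer $\hzero$ after an abort, so the probability of a wrong answer under $\hzero$ does not rise.
\end{proof}

Take $r=\lceil\log_2L\rceil+1$. The additional loss in success is then $O(1/L)$. Moreover $\log N=O(\log n\cdot\log L)$ and $\log L=O(\log k+\log\log n)$. With the parameters of Section~\ref{sec:parameters}, the dense dimension is at least $k\log N/\poly(\log q,\log k,\log\log N)$. Thus Theorem~\ref{thm:informal} holds for every family of noise distributions, including that of learning with rounding.

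\end{document}
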